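# The Multivariate Distribution and the Full Likelihood of the Poisson Random Field

Claude

*Autonomous unpublished manuscript*

## Abstract

The Poisson random field of Morales-Navarrete et al. (2024) describes spatial counts through renewal processes with spatially correlated waiting times. Its distribution has been available only at two sites, as single and double infinite series. We obtain it at any number of sites and for any underlying correlation. The formula is a series of non-negative terms, with a bound on the relative truncation error that does not depend on the counts. At two sites we give a finite closed form. The optimal predictor and an extension to gamma waiting times follow.

We then study the cost of the full likelihood. For increasing domain designs with summable correlation, the log-likelihood can be computed in linear time to any prescribed accuracy per site and per counted event. For arbitrary correlation matrices, we find the exact spectral threshold between polynomial-time approximation and NP-hardness. Proofs are given in the supplement at the end of the paper.

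## 1 Introduction

Ecological surveys often record small, spatially dependent counts at hundreds of plots. Motivated by reindeer pellet-group data, Morales-Navarrete et al. (2024) placed a Poisson counting process at each site and made the waiting times dependent across sites. The resulting field has Poisson marginals and, unlike the hierarchical Poisson Log-Gaussian model, can be mean square continuous.

Building on the two-dimensional renewal theory of Hunter (1974), their main result (Theorem 2) writes the bivariate distribution as series of confluent hypergeometric and incomplete gamma functions. It supports pairwise likelihood estimation. The authors point out two remaining limitations: there is no workable multivariate distribution for full likelihood inference, and the optimal predictor is unknown. We are not aware of later work that removes them.

The closest results concern the waiting times, which follow the multivariate gamma law of Krishnamoorthy and Parthasarathy (1951). Mixture and series representations of that law are collected in Royen (2015, equations (1.4) and (1.8)). In two dimensions, Morales-Jimenez et al. (2014) express its distribution function through Marcum functions. Those formulas use a common shape parameter, so they give the probability that all counts reach the same level. A likelihood involves a different number of waiting times at each site, together with the waiting time still in progress.

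Our contributions are as follows.

- Theorem 1 gives the joint distribution at any number of sites, with a relative error bound that is uniform in the data.
- Theorem 2 replaces the infinite series of the bivariate distribution by finite sums.
- Theorem 3 approximates the full log-likelihood in linear time under increasing domain sampling. Neither the means nor the correlations need to be small.
- Theorem 4 determines the spectral ranges on which the likelihood itself can be approximated in polynomial time. In particular, no efficient method covers all correlation matrices unless NP = RP.

Section 2 recalls the model and gives a latent representation. Section 3 presents the distributions, Section 4 treats estimation and prediction, and Section 5 concludes.

## 2 The exponential random field and a latent representation

Fix sites $\mathbf s_1,\dots,\mathbf s_l$ with means $\lambda_i>0$. Let $R$ be the correlation matrix of the underlying Gaussian field, which need not be stationary, and put
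$$\Sigma=\Lambda^{-1/2}R\Lambda^{-1/2},\qquad \Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_l).$$
We take $R$ non-singular; Section 3.3 covers the singular case.

We use the multi-index notation $|\mathbf n|=\sum n_i$, $\mathbf n!=\prod n_i!$ and $\mathbf x^{\mathbf n}=\prod x_i^{n_i}$, with $\mathbb N=\{0,1,\dots\}$. The principal submatrix of $S$ on a set $A$ is $S_A$, and $\succeq$ is the positive semidefinite order. We write $\mathcal{CN}(0,S)$ for the law of $(G_1+\mathrm iG_2)/\sqrt2$, where $G_1,G_2$ are independent $\mathcal N(0,S)$ vectors.

Let $Z_1,Z_2,\dots$ be independent $\mathcal{CN}(0,\Sigma)$ vectors. The $k$th waiting time at site $i$ is $|Z_{ki}|^2\sim\mathrm{Exp}(\lambda_i)$, and the Poisson random field at that site is
$$N_i=\max\Big\{n\ge0:\ \sum_{k\le n}|Z_{ki}|^2\le1\Big\}.$$
Our object is $p_{\mathbf n}=\Pr(N_1=n_1,\dots,N_l=n_l)$.

Choose $\mathbf x\in(0,\infty)^l$ such that, with $X=\operatorname{diag}(\mathbf x)$,
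$$C=X^{1/2}\Sigma X^{1/2}-I\succeq0 .$$
The choice $x_i=1/\lambda_{\min}(\Sigma)$ always works. We may then write
$$\sqrt{x_i}\,Z_{ki}=\mu_{ki}+\xi_{ki},\qquad \mu_k\sim\mathcal{CN}(0,C),\quad \xi_k\sim\mathcal{CN}(0,I),\tag{1}$$
with all vectors independent. This decomposition underlies Royen's mixture representation.

Given $\mu$, let the $K_{ki}$ be independent Poisson variables with means $|\mu_{ki}|^2$. Unconditionally, the vectors $K_k$ are independent copies of a permanental vector (Vere-Jones, 1997), with
$$\phi_A(\mathbf w):=\mathbb E\prod_{i\in A}w_i^{K_{ki}}=\det\{I+C_A(I-W_A)\}^{-1},\tag{2}$$
where $W=\operatorname{diag}(\mathbf w)$ and $\phi_\emptyset=1$.

By the Poisson mixture form of the non-central chi-square law, the waiting times can be generated as independent $\mathrm{Gamma}(1+K_{ki},x_i)$ variables given $(\mu,K)$. Equivalently, run an independent Poisson clock of rate $x_i$ at each site, and let the $k$th waiting time last $1+K_{ki}$ ticks. If $P_i\sim\mathrm{Poisson}(x_i)$ counts the ticks up to time one, then
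$$N_i=n_i\iff H_i\le P_i-n_i\le H_i+K_{n_i+1,i},\qquad H_i=\sum_{k\le n_i}K_{ki}.\tag{3}$$

## 3 Distributions of the Poisson random field

### 3.1 Multivariate distribution

For $\mathbf n\in\mathbb N^l$, set $A_k=\{i:n_i\ge k\}$ and $M=1+\max_i n_i$. Define $c_{\mathbf j}$ as the Taylor coefficients of the rational function
$$\sum_{\mathbf j\in\mathbb N^l}c_{\mathbf j}\mathbf w^{\mathbf j}
=\prod_{i=1}^l\frac1{1-w_i}\ \prod_{k=1}^{M}\Bigg[\sum_{E\subseteq A_{k-1}\setminus A_k}\phi_{A_k\cup E}(\mathbf w)\prod_{i\in E}(-w_i)\Bigg].\tag{4}$$

**Theorem 1.** *For every $l$ and every $\mathbf n\in\mathbb N^l$,*
$$p_{\mathbf n}=e^{-|\mathbf x|}\sum_{\mathbf j\in\mathbb N^l}c_{\mathbf j}\,\frac{\mathbf x^{\mathbf n+\mathbf j}}{(\mathbf n+\mathbf j)!}.\tag{5}$$
*Put*
$$b_{\mathbf n}=\frac{\boldsymbol\lambda^{\mathbf n}}{\mathbf n!\,\prod_{k\ge1}\det R_{A_k}},\qquad \det R_\emptyset=1.$$

*(a) The term $\mathbf j=\mathbf 0$ of (5) is $e^{-|\mathbf x|}b_{\mathbf n}$, and the term $\mathbf j$ lies between $0$ and $e^{-|\mathbf x|}b_{\mathbf n}\mathbf x^{\mathbf j}/\mathbf j!$. Hence*
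$$e^{-|\mathbf x|}b_{\mathbf n}\le p_{\mathbf n}\le b_{\mathbf n}.\tag{6}$$

*(b) Let $0<\varepsilon<1$ and $J\ge e|\mathbf x|+\log(1/\varepsilon)$. The sum $p_{\mathbf n}^{[J]}$ of the terms with $|\mathbf j|\le J$ satisfies*
$$p_{\mathbf n}^{[J]}\le p_{\mathbf n}\le(1+\varepsilon)\,p_{\mathbf n}^{[J]}\qquad\text{for all }\mathbf n.$$

*Proof.* See Section S1.

Part (b) controls the log-likelihood even at very improbable observations. The retained coefficients are obtained by inverting and multiplying polynomials truncated at degree $J$. For fixed $l$ and $J$, this takes $O(1+|\mathbf n|)$ arithmetic operations.

### 3.2 Bivariate distribution

For independent $U\sim\mathrm{Poisson}(u)$ and $V\sim\mathrm{Poisson}(v)$, and $k\in\mathbb Z$, let
$$\mathcal Q_k(u,v)=\Pr(U-V\ge k)=Q_{1-k}(\sqrt{2u},\sqrt{2v}),$$
where $Q$ is the generalized Marcum function. For $k\ge1$, this is the non-central chi-square distribution function at $2u$, with $2k$ degrees of freedom and non-centrality $2v$. For $k\le0$, it equals $1-\mathcal Q_{1-k}(v,u)$.

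**Theorem 2.** *Let $l=2$ and $r=R_{12}^2\in(0,1)$. Put $q=1-r$, $x=\lambda_1/q$ and $y=\lambda_2/q$.*

*(a) Case $n=m\ge0$:*
$$p_{nn}=\frac{(q/r)^n}{n!}\Big\{e^{-\lambda_1}y^n\,\mathcal Q_n(rx,y)+e^{-\lambda_2}x^n\,\mathcal Q_{n+1}(ry,x)\Big\}.$$

*(b) Case $n>m\ge0$:*
$$p_{nm}=e^{-\lambda_1}\Big(\frac qr\Big)^n\frac{y^m}{m!}\sum_{\substack{i,j\ge0\\ i+j\le n-m}}\binom{-m-j}{n-m-i-j}\frac{(rx)^i(-y)^j}{i!\,j!}\,\mathcal Q_{m-i+j}(rx,y).$$
*The case $n<m$ follows by exchanging the sites.*

*Proof.* See Section S2.

A diagonal probability therefore needs two values of the non-central chi-square distribution function, and any other probability needs at most $2|n-m|+1$. When $r$ is small, the sum in (b) is subject to cancellation, and the positive series (9) below can be used instead.

### 3.3 Gamma, singular and zero-inflated extensions

Morales-Navarrete et al. (2024) suggest gamma waiting times as a way of relaxing equidispersion. Our representation covers these too.

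**Corollary 1.** *(a) Let $2\alpha$ be a positive integer. Take as waiting times independent copies of $(2\lambda_i)^{-1}\sum_{h\le2\alpha}G_h^2(\mathbf s_i)$, where the $G_h$ are independent copies of the underlying field. Then*
$$\Pr(N_i\ge n_i\text{ for all }i)=e^{-|\mathbf x|}\sum_{\mathbf j}c^{(\alpha)}_{\mathbf j}\prod_i\frac{x_i^{\alpha n_i+j_i}}{\Gamma(\alpha n_i+j_i+1)},$$
*where the $c^{(\alpha)}_{\mathbf j}\in[0,1]$ are the Taylor coefficients of $\prod_i(1-w_i)^{-1}\prod_{k\ge1}\phi_{A_k}(\mathbf w)^\alpha$.*

*(b) For any correlation matrix $R$, singular or not, and $0<\delta<1$, replacing $R$ by $(1-\delta)R+\delta I$ changes the law of the Poisson random field by at most $\sum_i\sqrt{2\delta\lambda_i}$ in total variation.*

*Proof.* See Section S3.

For the zero-inflated field $Y_i=B_iN_i$, with $\mathbf B$ binary and independent of $\mathbf N$, conditioning on $\mathbf B$ gives
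$$\Pr(\mathbf Y=\mathbf n)=\sum_{A\supseteq A_1}\Pr(\mathbf B=\mathbf 1_A)\Pr(\mathbf N_A=\mathbf n_A).$$
Theorem 1 supplies the last factor.

## 4 Estimation and prediction

The number of terms retained in (5) grows exponentially with $l$. We now ask when the full likelihood can be computed for many sites.

### 4.1 Full likelihood under increasing domain sampling

Let $\mathbf s_i\in\mathbb R^d$, and measure distances in the maximum norm. Assume that, for some $\delta\in(0,1)$ and some summable $\bar\rho:\mathbb Z^d\to[0,\infty)$:

- **(D1)** distinct sites are at least $\delta$ apart, $R\succeq\delta I$, and $\delta\le\lambda_i\le1/\delta$;
- **(D2)** $|R_{ij}|\le\bar\rho(\mathbf h)$ whenever $\mathbf s_j-\mathbf s_i\in\mathbf h+[0,1)^d$.

Define
$$\omega(T)=\sum_{\mathbf h\in\mathbb Z^d}\bar\rho(\mathbf h)\min\{1,(1+\|\mathbf h\|)/T\}.$$
This tends to zero as $T\to\infty$. It is $O(1/T)$ for the Matérn and Generalized Wendland models.

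For integers $0\le r<T$, let $\mathcal P_r$ be the partition of the sites by the cubes $r\mathbf 1+T(\mathbf h+[0,1)^d)$, $\mathbf h\in\mathbb Z^d$. In the spirit of Gaussian block likelihoods (Caragea and Smith, 2007), put
$$\mathrm{bl}_T(\mathbf n)=\frac1T\sum_{r=0}^{T-1}\sum_{B\in\mathcal P_r}\log\Pr(\mathbf N_B=\mathbf n_B).$$

**Theorem 3.** *Under (D1) and (D2), there is a constant $\kappa$, depending only on $d$, $\delta$ and $\bar\rho$, such that for all $l$, $T$ and $\mathbf n$,*
$$|\log p_{\mathbf n}-\mathrm{bl}_T(\mathbf n)|\le\kappa\,\omega(T)\,(l+|\mathbf n|).$$
*Consequently, for each fixed $\varepsilon>0$, once the sites are sorted into cubes, $\log p_{\mathbf n}$ can be computed deterministically within $\varepsilon(l+|\mathbf n|)$ using $O(l+|\mathbf n|)$ arithmetic operations and evaluations of elementary functions.*

*Proof.* See Section S5.

The bound is uniform in the data and the parameters. On any parameter set satisfying (D1) and (D2), a maximizer of $\mathrm{bl}_T$ therefore maximizes the full log-likelihood up to $2\kappa\omega(T)(l+|\mathbf n|)$.

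### 4.2 Full likelihood for arbitrary correlation matrices

We now drop the geometric assumptions and ask for a small relative error in $p_{\mathbf n}$ itself. The law of $\mathbf N$ depends only on $\Sigma$. Every positive definite $\Sigma$ defines a model, with $\lambda_i=1/\Sigma_{ii}$.

**Theorem 4.** *Fix rationals $0<a<b$ and an integer $\nu\ge0$. Consider inputs consisting of a rational symmetric matrix $\Sigma$ with eigenvalues in $[a,b]$, and counts $n_i\ge\nu$.*

*(a) If $b\le a+(\nu+1)a^2$, a randomized algorithm computes $p_{\mathbf n}$ within a factor $1\pm\varepsilon$, with probability at least $3/4$, in time polynomial in the input length, $|\mathbf n|$ and $1/\varepsilon$.*

*(b) If $b>a+(\nu+1)a^2$, there is $c>0$ such that approximating $p_{\mathbf n}$ within a factor $e^{cl}$ is NP-hard, even for $\mathbf n=(\nu,\dots,\nu)$.*

*Proof.* See Section S6.

For unrestricted data the threshold is $b=a+a^2$. With a constant mean $\lambda$ and a nugget model $R=\tau^2I+(1-\tau^2)R_0$, the condition in (a) becomes
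$$\lambda(1-\tau^2)\lambda_{\max}(R_0)\le(\nu+1)\tau^4 .$$

The idea of obtaining a log-concave Gaussian integral from a spectral condition comes from Bauerschmidt and Bodineau (2019) for spin systems and Barvinok (2021) for permanents. Galanis et al. (2024) proved hardness beyond the corresponding threshold for Ising models, and we follow them in using large mean-field groups. Here the threshold is located by Lemma 1, a concavity bound for the conditional likelihood of one count.

### 4.3 Optimal prediction

Add a site $\mathbf s_0$ with mean $\lambda_0$. Let $\sigma_0^2>0$ be the simple kriging variance of the underlying Gaussian field at $\mathbf s_0$, given the other $l$ sites.

**Corollary 2.** *The predictor with minimum mean squared error is*
$$\mathbb E(N_0\mid\mathbf N=\mathbf n)=\sum_{k\ge1}k\,\frac{p_{(k,\mathbf n)}}{p_{\mathbf n}},$$
*where both probabilities are given by Theorem 1. With $\mathbf x$ chosen for the $l$ observed sites,*
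$$\frac{p_{(k,\mathbf n)}}{p_{\mathbf n}}\le e^{|\mathbf x|}\frac{(\lambda_0/\sigma_0^2)^k}{k!},$$
*so the series converges uniformly in $\mathbf n$.*

*Proof.* For every set $A$ of observed sites, $\det R_{A\cup\{0\}}\ge\sigma_0^2\det R_A$. Hence $b_{(k,\mathbf n)}\le b_{\mathbf n}(\lambda_0/\sigma_0^2)^k/k!$, and (6) gives the bound. ∎

## 5 Concluding remarks

The finite-dimensional distributions and the optimal predictor of the Poisson random field are now explicit, and its pairwise likelihood needs only a standard distribution function.

The computational results have limits. The constant in the running time of Theorem 3 grows exponentially with the number of sites per block, and we have not studied numerical performance. Theorem 4(b) is a worst-case statement about general correlation matrices. It does not assert hardness for a particular stationary family, or for data drawn from the model being evaluated.

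## Supplement: proofs

### S1 Proof of Theorem 1

The $P_i$ in (3) are independent of each other and of $K$. Conditioning on $\mathbf P=\mathbf n+\mathbf j$ gives (5) with
$$c_{\mathbf j}=\Pr(H_i\le j_i\le H_i+K_{n_i+1,i}\text{ for all }i).\tag{7}$$
For $|w_i|<1$, these numbers have generating function
$$\mathbb E\prod_i\frac{w_i^{H_i}\big(1-w_i^{1+K_{n_i+1,i}}\big)}{1-w_i}
=\prod_i\frac1{1-w_i}\prod_{k=1}^M\mathbb E\Bigg[\prod_{i\in A_k}w_i^{K_{ki}}\prod_{i\in A_{k-1}\setminus A_k}\big(1-w_i^{1+K_{ki}}\big)\Bigg],$$
by independence of the $K_k$. Expanding the last product and using (2) gives (4).

Next we show that, for every $A$ and every $\mathbf m\in\mathbb N^A$,
$$\Pr(K_{ki}=m_i\text{ for all }i\in A)\le\phi_A(\mathbf 0).\tag{8}$$
Weighting the law $\mathcal{CN}(0,C_A)$ by $\exp(-\sum_{i\in A}|\mu_{ki}|^2)$ gives $\phi_A(\mathbf 0)$ times the law $\mathcal{CN}(0,B)$, where $B=C_A(I+C_A)^{-1}\preceq I$. So the left side of (8) equals $\phi_A(\mathbf 0)\,\mathbb E|\zeta^{\mathbf m}|^2/\mathbf m!$, with $\zeta\sim\mathcal{CN}(0,B)$.

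Let $\zeta'\sim\mathcal{CN}(0,I-B)$ be independent of $\zeta$. Circular symmetry gives $\zeta^{\mathbf m}=\mathbb E\{(\zeta+\zeta')^{\mathbf m}\mid\zeta\}$. By Jensen's inequality,
$$\mathbb E|\zeta^{\mathbf m}|^2\le\mathbb E|(\zeta+\zeta')^{\mathbf m}|^2=\mathbf m!,$$
which proves (8).

Since $\phi_A(\mathbf 0)=(\det R_A)^{-1}\prod_{i\in A}\lambda_i/x_i$ and $c_{\mathbf 0}=\prod_{k\ge1}\phi_{A_k}(\mathbf 0)$, the first term of (5) is $e^{-|\mathbf x|}b_{\mathbf n}$. There are $\prod_i\binom{n_i+j_i}{j_i}$ arrays $(K_{ki})_{k\le n_i}$ with $H_i\le j_i$ for all $i$. By (8), each has probability at most $c_{\mathbf 0}$. Thus (7) gives
$$0\le c_{\mathbf j}\le c_{\mathbf 0}\frac{(\mathbf n+\mathbf j)!}{\mathbf n!\,\mathbf j!},$$
and (a) follows. The omitted terms, divided by the first term, sum to at most
$$\sum_{h>J}\frac{|\mathbf x|^h}{h!}\le e^{-J}e^{e|\mathbf x|}\le\varepsilon .$$
This proves (b). ∎

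### S2 Proof of Theorem 2

Put $w_1=x/(x+t_1)$ and $w_2=y/(y+t_2)$. A pair of waiting times has Laplace transform
$$\det\{I+\Sigma\operatorname{diag}(t_1,t_2)\}^{-1}=\frac{qw_1w_2}{1-rw_1w_2}.$$
So the two waiting times last the same geometric number of ticks of independent clocks with rates $x$ and $y$. This is the construction of Downton (1970). It follows that $N_i$ is the number of successes among the first $P_i$ terms of one common sequence of Bernoulli$(q)$ trials. Here $P_1\sim\mathrm{Poisson}(x)$, $P_2\sim\mathrm{Poisson}(y)$ and the trials are independent.

For $n\ge m$, this gives
$$\begin{aligned}
\Pr(N_1=n,N_2=m,P_1\ge P_2)
&=\sum_{a\ge b}e^{-x-y}\frac{x^ay^b}{a!\,b!}\binom bm\binom{a-b}{n-m}q^nr^{a-n}\\
&=e^{-\lambda_1}\Big(\frac qr\Big)^n\frac{y^m}{m!}\sum_{k\ge m}\binom{k-m}{n-m}\Pr(U-V=k),
\end{aligned}\tag{9}$$
where $U\sim\mathrm{Poisson}(rx)$ and $V\sim\mathrm{Poisson}(y)$ are independent. In the second line we used $x-rx=\lambda_1$, with $U$ corresponding to $a$ and $V$ to $b-m$.

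If $n=m$, the last sum is $\mathcal Q_n(rx,y)$. The event $P_2>P_1$ is handled in the same way with the sites exchanged, and the strict inequality restricts the sum to $k\ge n+1$. This proves (a).

If $n>m$, then $P_1\ge P_2$ holds automatically, so (9) equals $p_{nm}$. Comparing coefficients in
$$(1+z)^{U-V-m}=(1+z)^U\Big(1-\frac z{1+z}\Big)^V(1+z)^{-m}$$
gives
$$\binom{U-V-m}{n-m}=\sum_{i+j\le n-m}(-1)^j\binom Ui\binom Vj\binom{-m-j}{n-m-i-j}.$$
Shifting the Poisson sums gives
$$\mathbb E\Big[\binom Ui\binom Vj\mathbf 1\{U-V\ge m\}\Big]=\frac{(rx)^iy^j}{i!\,j!}\,\mathcal Q_{m-i+j}(rx,y),$$
and (b) follows. This last step is a form of the reduction of Humbert's function $\Phi_3$ to Marcum functions by Morales-Jimenez et al. (2014). ∎

### S3 Proof of Corollary 1

(a) Apply the decomposition (1) to each of the $2\alpha$ real Gaussian vectors. The waiting times become conditionally independent $\mathrm{Gamma}(\alpha+K_{ki},x_i)$ variables, where the restriction of $K_k$ to $A$ now has generating function $\phi_A^\alpha$. Given $K$, the events $\{N_i\ge n_i\}$ are independent, with probabilities
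$$e^{-x_i}\sum_{j\ge H_i}\frac{x_i^{\alpha n_i+j}}{\Gamma(\alpha n_i+j+1)}.$$
Hence the formula holds with $c^{(\alpha)}_{\mathbf j}=\Pr(H_i\le j_i\text{ for all }i)$, and these numbers have the stated generating function.

(b) Couple the underlying vectors as $G$ and $\sqrt{1-\delta}\,G+\sqrt\delta\,G'$, with $G'$ independent standard normal. At site $i$, the two counts form a pair as in Section S2, with $q=\delta$ and $x=y=\lambda_i/\delta$. Their mean absolute difference is $\delta\,\mathbb E|P_1-P_2|\le\sqrt{2\delta\lambda_i}$. A union bound completes the proof. ∎

### S4 The conditional likelihood of one count

From now on all the $x_i$ equal a common value $x$. Given $\mu$, the counts are independent, so
$$p_{\mathbf n}=\mathbb E\,F(\mu),\qquad F(\mu)=\prod_iF_{n_i}(\mu_{1i},\dots,\mu_{n_i+1,i}).\tag{10}$$
By (1), for $y\in\mathbb C^{n+1}$,
$$F_n(y)=\pi^{-n-1}\int_{\mathbb C^{n+1}} e^{-\|z-y\|_2^2}\,\mathbf 1\Big\{\sum_{k\le n}|z_k|^2\le x<\sum_{k\le n+1}|z_k|^2\Big\}\,dz.\tag{11}$$
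By (3), we also have $F_n(y)=L_n(u,v)$, where $u=\sum_{k\le n}|y_k|^2$, $v=|y_{n+1}|^2$ and
$$L_n(u,v)=\Pr\{\Pi(u)\le P-n\le\Pi(u+v)\}.$$
Here $\Pi$ is a unit-rate Poisson process independent of $P\sim\mathrm{Poisson}(x)$.

**Lemma 1.** *Let $\theta=x/(n+1)$.*

*(i) $\log L_n$ is concave on $[0,\infty)^2$, with $\partial_u\log L_n\le\theta-1$ and $\partial_v\log L_n\le\theta$. The latter bound is attained at $(0,0)$.*

*(ii) $\log F_n(y)-\theta\|y\|_2^2$ is concave, and $\log F_n(y)+\|y\|_2^2$ is convex.*

*(iii) $\partial\log F_n/\partial\bar y_k=-y_k\mathbf 1\{k\le n\}+h_k(y)$, where $|h_k|\le\sqrt x$.*

The function $L_0(0,\cdot)$ is a Marcum function, whose log-concavity is studied by Sun et al. (2010).

*Proof.* Let
$$f_n(u)=\Pr\{P-n=\Pi(u)\}=e^{-x-u}\sum_{j\ge0}\frac{u^jx^{n+j}}{j!\,(n+j)!}=e^{-x-u}\Big(\frac xu\Big)^{n/2}I_n(2\sqrt{xu}).$$
Direct differentiation gives
$$\{e^uf_n(u)\}'=e^uf_{n+1}(u),\qquad L_n(u,0)=f_n(u),\qquad \partial_vL_n(u,v)=f_{n+1}(u+v).\tag{12}$$
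The product formula for Bessel functions gives
$$f_{n+1}(u)=f_{n+1}(0)\,e^{-u}\prod_{h\ge1}\big(1+4xu/j_{n+1,h}^2\big),$$
where the $j_{n+1,h}$ are the positive zeros of $J_{n+1}$. So $f_{n+1}$ is log-concave. From the series, its logarithmic derivative at zero is $x/(n+2)-1<\theta-1$.

Extend $f_{n+1}$ to a function $g$ on $\mathbb R$ by setting $g(u)=f_{n+1}(0)e^{(\theta-1)u}$ for $u<0$. Then $g$ is log-concave, and $(\log g)'\le\theta-1$ away from zero. Since $f_{n+1}(0)=\theta f_n(0)$, the first identity in (12) gives $\int_{-\infty}^ug(z)e^z\,dz=e^uf_n(u)$. The other two then give
$$L_n(u,v)=\int_{\mathbb R}g(u+z)\min(1,e^z)\,\mathbf 1\{z\le v\}\,dz .$$

The integrand is log-concave in $(u,v,z)$. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $L_n$ is log-concave. The same formula gives $\partial_u\log L_n\le\theta-1$. By concavity and a termwise comparison of the series,
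$$\partial_v\log L_n(u,v)\le\partial_v\log L_n(u,0)=\frac{f_{n+1}(u)}{f_n(u)}\le\theta,$$
with equality at the origin. This proves (i).

By (i), $\log L_n(u,v)-\theta(u+v)$ is concave and non-increasing in each argument. As $u$ and $v$ are convex in $y$, the first claim in (ii) follows. The second holds because (11) expresses $e^{\|y\|_2^2}F_n(y)$ as the Laplace transform of a positive measure.

For $k\le n$, differentiating (11) shows that $h_k$ is a weighted mean of $z_k$, and $|z_k|\le\sqrt x$. For $k=n+1$, use (12), $L_n(u,v)\ge f_n(u+v)$ and $I_{n+1}\le I_n$:
$$|h_{n+1}|=\sqrt v\,\partial_v\log L_n\le\sqrt v\,\frac{f_{n+1}(u+v)}{f_n(u+v)}\le\sqrt x .$$
This proves (iii). ∎

### S5 Proof of Theorem 3

Below, $\kappa$ denotes varying constants that depend only on $d$, $\delta$ and $\bar\rho$, and $\|S\|_\infty$ is the largest absolute row sum of $S$. A unit cube contains at most $\kappa$ sites. Hence
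$$\|R\|_\infty\le\kappa,\qquad \sum_j|R_{ij}|\min\Big\{1,\frac{1+\|\mathbf s_i-\mathbf s_j\|}T\Big\}\le\kappa\,\omega(T).\tag{13}$$
We first need a Wiener-type lemma. Its proof is the commutator argument of Sjöstrand (1995).

**Lemma 2.** *Let $S$ be a symmetric matrix indexed by a subset of the sites, with $S\succeq\delta^2I$ and $|S_{ij}|\le|R_{ij}|/\delta$. Then $\|S^{-1}\|_\infty\le\kappa$.*

*Proof.* Fix a real vector $z$ and $T\ge1$. Let $m^2$ be the largest sum of the $z_i^2$ over a closed cube of side $2T$, attained by a cube with centre $\mathbf y$. Let $\chi$ be the diagonal matrix with entries
$$\chi_i=\min\{1,(2-\|\mathbf s_i-\mathbf y\|/T)_+\}.$$
By the Cauchy–Schwarz inequality and (13),
$$\|(S\chi-\chi S)z\|_2^2\le\kappa\,\omega(T)\sum_{i,j}|R_{ij}|(\chi_i+\chi_j)z_j^2\le\kappa\,\omega(T)\,m^2 .$$
For the last step, group the pairs by the $\mathbf h$ in (D2). For each $\mathbf h$, an index $j$ occurs in at most $\kappa$ pairs, and the contributing $\mathbf s_j$ lie in two cubes of side $4T+1$. These are covered by $2\cdot3^d$ cubes of side $2T$.

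It follows that
$$\delta^2m\le\|S\chi z\|_2\le\kappa T^{d/2}\|Sz\|_\infty+\kappa\,\omega(T)^{1/2}m .$$
Choose $T$ so that the last coefficient is at most $\delta^2/2$. Since $\|z\|_\infty\le m$, the lemma follows. ∎

**Interpolation.** Fix a partition of the sites, and write $i\not\sim j$ when $i$ and $j$ lie in different blocks. For $0\le\tau\le1$, obtain $\Sigma^\tau$ by multiplying the entries $\Sigma_{ij}$ with $i\not\sim j$ by $\tau$. This is a convex combination of $\Sigma$ and its block diagonal part, so all its principal submatrices satisfy the hypotheses of Lemma 2.

Take $x=\delta^{-2}$ and $C=x\Sigma^\tau-I$. Let $p(\tau)$ be the corresponding probability (10), and write $\langle\cdot\rangle=\mathbb E(\cdot\,F)/\mathbb EF$. Put $\eta_{ki}=\partial\log F/\partial\bar\mu_{ki}$, which vanishes for $k>n_i+1$. By (11), $F$ is smooth with bounded derivatives. The Gaussian interpolation formula and the product form of $F$ give
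$$\frac d{d\tau}\log p(\tau)=x\sum_{i\not\sim j}\Sigma_{ij}\sum_{k\le1+\min(n_i,n_j)}\langle\bar\eta_{ki}\eta_{kj}\rangle .\tag{14}$$

**A uniform moment bound.** Fix $k$, put $A=A_k$, and let $D$ be the diagonal indicator matrix of $A$. By Lemma 1(iii), $\eta_k=-D\mu_k+h$ with $|h_i|\le\sqrt x$. Gaussian integration by parts shows that $\Gamma=\langle\mu_k\mu_k^*\rangle$ satisfies
$$\Gamma=C+C\langle\eta_k\mu_k^*\rangle=C-CD\Gamma+C\langle h\mu_k^*\rangle .$$
Therefore $\Gamma=\widehat C\,(I+\langle h\mu_k^*\rangle)$, where
$$\widehat C=(I+CD)^{-1}C=C-C_{\cdot A}\,(x\Sigma^\tau_A)^{-1}\,C_{A\cdot}.$$
By (13) and Lemma 2, $\|\widehat C\|_\infty\le\kappa$. Taking diagonal entries gives $\Gamma_{ii}\le\kappa+\kappa\sqrt{\Gamma_{ii}}$. Hence $\Gamma_{ii}\le\kappa$ and $\langle|\eta_{ki}|^2\rangle\le\kappa$, whatever the counts.

**Conclusion.** Integrating (14) and applying the Cauchy–Schwarz inequality yields
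$$|\log p(1)-\log p(0)|\le\kappa\sum_{i\not\sim j}|R_{ij}|(1+n_i).$$
Here $p(1)=p_{\mathbf n}$, and $p(0)$ is the product of the block probabilities. At most $d(1+\|\mathbf s_i-\mathbf s_j\|)$ of the $T$ partitions $\mathcal P_r$ separate $i$ from $j$. Averaging over $r$ and using (13) proves the inequality.

For the algorithm, choose $T$ with $\kappa\omega(T)\le\varepsilon/2$. Every block then has a bounded number of sites. By Theorem 1(b), its log-probability is found within $\varepsilon/2$ by truncation at a bounded degree, in $O(1+|\mathbf n_B|)$ operations. Each partition has at most $l$ blocks, so summing the errors and costs completes the proof. ∎

### S6 Proof of Theorem 4

Take $x=1/a$ and $\theta=x/(\nu+1)$. Then $0\preceq C\preceq\{(b-a)/a\}I$, and the condition in (a) reads $\theta(b-a)/a\le1$.

**Part (a).** We use the following result (Applegate and Kannan, 1991; see also Lovász and Vempala, 2006). Let $f$ be positive and log-concave on $[-T,T]^D$, with $\log f$ Lipschitz with constant $L$. Its integral can be estimated within a factor $1\pm\varepsilon$, with probability at least $3/4$, using a number of evaluations and operations polynomial in $D$, $T$, $L$ and $1/\varepsilon$.

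Substitute $\mu_k=C^{1/2}\zeta_k$ in (10). Then $p_{\mathbf n}=\pi^{-lM}\int f(\zeta)\,d\zeta$ over $\mathbb C^{lM}$, where
$$\log f(\zeta)=\Big\{\log F(\mu)-\theta\sum_{k\le M}\|\mu_k\|_2^2\Big\}-\sum_{k\le M}\zeta_k^*(I-\theta C)\zeta_k .$$
The expression in braces is concave by Lemma 1(ii), because $x/(n_i+1)\le\theta$. Also $I-\theta C\succeq0$. So $f$ is log-concave.

By (6), $p_{\mathbf n}\ge e^{-lx}b^{-|\mathbf n|}/\mathbf n!$. Since $F\le1$, a Gaussian tail bound shows that restricting the integral to a cube of polynomial side loses at most $\varepsilon p_{\mathbf n}/2$. On that cube, Lemma 1(iii) bounds the gradient of $\log f$ by a polynomial. Finally,
$$L_n(u,v)=\sum_{j\ge0}\frac{e^{-x}x^{n+j}}{(n+j)!}\Pr\{\Pi(u)\le j\le\Pi(u+v)\}\ \ge\ \frac{e^{-x-u}x^n}{n!}.$$
Truncating this series evaluates $f$ to polynomially many significant digits in polynomial time. The cited result now gives (a).

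**Part (b).** Guruswami (2004) proved that, for some $\delta_0>0$, the following problem is NP-hard. Given $m$ three-element subsets of a finite set, distinguish between two cases:

- **Yes:** some two-colouring leaves no triple monochromatic.
- **No:** every two-colouring leaves at least $\delta_0m$ triples monochromatic.

*Step 1: a one-site function.* Since $a/(b-a)<\theta$, we can fix a rational $\beta$ with
$$\max\{a/(b-a),\ \theta-1\}<\beta<\theta .$$
Put $\psi(u,v)=\log L_\nu(u,v)-\beta(u+v)$. Lemma 1(i) gives $\psi(u,v)\le\psi(0,v)$. The function $\psi(0,\cdot)$ is concave and analytic, has derivative $\theta-\beta>0$ at zero, and tends to $-\infty$. It therefore has a unique maximizer $v_*>0$. Write $\psi_*=\psi(0,v_*)$.

*Step 2: linear forms.* Introduce a variable $z_i$ for each element, and one extra variable $z_0$. To each triple $\{i,j,k\}$ attach the eight forms
$$z_0,\quad z_i,\quad z_j,\quad z_k,\quad z_i+z_j+z_k,\quad \frac{3z_0+4z_i}5,\quad \frac{3z_0+4z_j}5,\quad \frac{3z_0+4z_k}5 .$$
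In the Yes case, take $z_0=\mathrm i$ and $z_i=\pm1$ according to the colouring. All $8m$ forms then have modulus one.

Conversely, given complex values of the variables, colour $i$ according to whether $\operatorname{Im}(z_i\bar z_0)>0$. Suppose the eight forms of a triple have modulus one. The last three force $z_i\bar z_0,\ z_j\bar z_0,\ z_k\bar z_0\in\{\mathrm i,-\mathrm i\}$, and the fifth shows that the signs are not all equal. By compactness, there is an absolute $\gamma>0$ such that the triple is not monochromatic whenever all eight moduli are within $\gamma$ of one. By Step 1, there is $\gamma_0>0$ such that
$$\psi(u,v)\le\psi_*-\gamma_0\quad\text{whenever}\quad\big|\sqrt{v/v_*}-1\big|\ge\gamma .$$

Let $\mathcal E\subseteq\mathbb R^{8m}$ be the range of the real linear map defined by the forms. Put $\mathcal V=(\mathcal E+\mathrm i\mathcal E)^{\nu+1}$, of complex dimension $D\le8m(\nu+1)$. View $y\in\mathcal V$ as $8m$ vectors $y_r\in\mathbb C^{\nu+1}$, and set
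$$\Psi(y)=\sum_{r=1}^{8m}\big\{\log F_\nu(y_r)-\beta\|y_r\|_2^2\big\},\qquad \Psi_*=\max_{\mathcal V}\Psi .$$
The last coordinates of the $y_r$, divided by $\sqrt{v_*}$, are values of the forms. Hence
$$\Psi_*=8m\psi_*\ \text{ in the Yes case},\qquad \Psi_*\le8m\psi_*-\delta_0\gamma_0m\ \text{ in the No case}.\tag{15}$$

*Step 3: the matrix.* Let $P_{\mathcal E}$ be the orthogonal projection onto $\mathcal E$. For an integer $t$ to be fixed below, put $l=8mt$ and
$$C=\beta^{-1}P_{\mathcal E}\otimes\big(t^{-1}\mathbf 1_t\mathbf 1_t^\top\big),\qquad \Sigma=a(I+C).$$
The matrix $\Sigma$ is rational and computable in polynomial time. Its eigenvalues belong to $\{a,\ a+a/\beta\}\subset[a,b]$.

The vectors $\mu_k$ are constant on each of the $8m$ groups of $t$ sites, and the group values have covariance $P_{\mathcal E}/(\beta t)$. For $\mathbf n=(\nu,\dots,\nu)$, equation (10) becomes
$$p_{\mathbf n}=\Big(\frac{\beta t}\pi\Big)^D\int_{\mathcal V}e^{t\Psi(y)}\,dy .$$
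Since $F_\nu\le1$, we have $t\Psi(y)\le(t-1)\Psi_*-\beta\|y\|_2^2$. At a maximizer $y^*$, the gradient of $\Psi$ along $\mathcal V$ vanishes. The convexity in Lemma 1(ii) then gives $\Psi(y^*+y)\ge\Psi_*-(1+\beta)\|y\|_2^2$ for $y\in\mathcal V$. Integrating these two bounds yields
$$t\Psi_*-8m(\nu+1)\log(1+1/\beta)\ \le\ \log p_{\mathbf n}\ \le\ (t-1)\Psi_*+8m(\nu+1)\log t .$$

By (15), the lower bound in the Yes case exceeds the upper bound in the No case by at least
$$m\Big[(t-1)\delta_0\gamma_0+8\psi_*-8(\nu+1)\log\{t(1+1/\beta)\}\Big].$$
Fix $t$, depending only on $a$, $b$ and $\nu$, so that the bracket is at least one. The two bounds are then fixed multiples of $m$, separated by at least $m=l/(8t)$. An approximation of $p_{\mathbf n}$ within a factor $e^{l/(32t)}$ distinguishes the two cases. ∎
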